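\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\title{Undecidability and criteria for decidability of twisted conjugacy in metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noskov solved the conjugacy problem in finitely generated metabelian groups. Ventura and Roman'kov extended his result to twisted conjugacy for a restricted class of endomorphisms. We show that the general problem is undecidable, already for a single automorphism of a torsion-free finitely presented metabelian group. We also prove that it is decidable for every endomorphism of a finitely presented metabelian group whose action on the abelianisation has no nontrivial Jordan block at a root of unity.
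\end{abstract}

\section{Introduction}
We begin by recalling what is known about twisted conjugacy, first in general and then for metabelian groups, where we also state our results.

\subsection{Twisted conjugacy}
The following relation goes back to the work of Reidemeister in fixed point theory.
\begin{definition}
Let $\varphi$ be an endomorphism of a finitely generated group $G$. Elements $g,h\in G$ are \emph{$\varphi$-twisted conjugate}, written $g\sim h$, if $h=wg\varphi(w)^{-1}$ for some $w\in G$. The \emph{twisted conjugacy problem for $(G,\varphi)$} is to decide whether $g\sim h$, given $g$ and $h$ as words in the generators.
\end{definition}
In this paper the pair $(G,\varphi)$ is always fixed, and an algorithm may depend on it.

The problem is decidable for automorphisms of free groups \cite{BMMV} and for endomorphisms of polycyclic groups \cite{Romankov}. Bogopolski, Martino and Ventura \cite{BMV} made it the basis of a general approach to conjugacy in group extensions. They also found a finitely presented group with decidable conjugacy problem and undecidable twisted conjugacy problem. For solvable groups of derived length three even the word problem can be undecidable, by a theorem of Kharlampovich \cite{Kharlampovich}. Myasnikov, Nikolaev and Ushakov \cite{MNU} deduced from this that the version of twisted conjugacy with two endomorphisms is undecidable in free solvable groups of large rank and derived length at least three.

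\subsection{Metabelian groups}
A group $G$ is metabelian if its derived subgroup $G'$ is abelian. Noskov \cite{Noskov} proved that all finitely generated metabelian groups have decidable conjugacy problem. For twisted conjugacy the most general result known to us is due to Ventura and Roman'kov \cite{VR}.
\begin{theorem}[Ventura, Roman'kov]\label{thm:VR}
Let $G$ be a finitely generated metabelian group and let $N\supseteq G'$ be an abelian normal subgroup. If an endomorphism $\varphi$ is the identity modulo $N$, then the twisted conjugacy problem for $(G,\varphi)$ is decidable.
\end{theorem}
They could drop the assumption on $\varphi$ when $G$ is polycyclic. More recently, Mitra, Roy and Ventura \cite{MRV} gave an explicit algorithm for automorphisms of the solvable Baumslag--Solitar groups. To our knowledge it has remained open whether the assumption can be dropped in general. Our main result says that it cannot.
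\begin{theorem}\label{thm:main}
There is a torsion-free finitely presented metabelian group $G=M\rtimes\Z^8$ with an automorphism $\varphi$ such that no algorithm decides whether an element of $G$ is $\varphi$-twisted conjugate to $1$.
\end{theorem}
If we ask only for finite generation, the quotient can be made smaller and $M$ can have any exponent.
\begin{theorem}\label{thm:rankFour}
Let $\Lambda=\Z$ or $\Lambda=\Z/k\Z$ with $k\geq2$. There is a finitely generated metabelian group $G=M\rtimes\Z^4$, where $M$ is a free $\Lambda$-module, with an automorphism $\varphi$ such that no algorithm decides whether an element of $G$ is $\varphi$-twisted conjugate to $1$.
\end{theorem}
To locate the source of undecidability we use the following notion.
\begin{definition}
Let $\mu\in\Z[t]$ be monic. An endomorphism $\varphi$ of a finitely generated metabelian group $G$ has \emph{type $\mu$} if there is an abelian normal subgroup $N\supseteq G'$ with $\varphi(N)\subseteq N$ such that $\mu(\varphi)$ acts as zero on $(G/N)\otimes\CC$.
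\end{definition}
Every endomorphism has some type, as one sees by taking $N=G'$. The endomorphisms in Theorem \ref{thm:VR} have type $t-1$, and our examples have type $(t-1)^2$. The next two theorems extend Theorem \ref{thm:VR} and show that the repeated root matters.
\begin{theorem}\label{thm:criterion}
Let $\mu\in\Z[t]$ be monic, with no complex root $\lambda$ such that $0<|\lambda|<1$. The following are equivalent:
\begin{enumerate}[(i)]
\item the twisted conjugacy problem is decidable for every endomorphism of type $\mu$ of a finitely generated metabelian group,
\item no root of unity is a multiple root of $\mu$.
\end{enumerate}
\end{theorem}
We do not know whether the restriction on the roots of $\mu$ can be removed from Theorem \ref{thm:criterion}. For finitely presented groups the decidability statement holds without it.
\begin{theorem}\label{thm:decidable}
Let $\varphi$ be an endomorphism of a finitely generated metabelian group $G$. The twisted conjugacy problem for $(G,\varphi)$ is decidable in each of the following cases:
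\begin{enumerate}[(a)]
\item $G$ is finitely presented and $\varphi$ has a type $\mu$ of which no root of unity is a multiple root,
\item $G$ is finitely presented and $G'$ is a torsion group,
\item $G$ is abelian-by-cyclic.
\end{enumerate}
\end{theorem}
By part (b), no example can combine the finite presentability of Theorem \ref{thm:main} with the finite exponent of Theorem \ref{thm:rankFour}.

\subsection{Plan of this work}
Both halves of the paper rest on equations of Mahler type, which relate an unknown $f(x)$ to its substitutions $f(x^a)$. Several of the ingredients are borrowed. The simulation of register machines by piecewise affine maps is due to Minsky \cite{Minsky} and Conway \cite{Conway}, and such machines were used for solvable groups in \cite{Kharlampovich}. Berg and Meinardus \cite{BM} expressed the $3x+1$ map by functional equations. Making $1+x$ invertible in order to obtain a finite presentation is an idea of Baumslag \cite{Baumslag}. Euler operators appear in the undecidability results of Abramov and Petkov\v{s}ek \cite{AP} on polynomial solutions of linear equations. Our degree bound adapts to modules the contraction of degrees by Cartier operators, as used by Becker \cite{Becker} and Dumas \cite{Dumas}.

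Section \ref{sect:prelim} collects the results that we quote and produces an undecidable family of Mahler equations. In section \ref{sect:fg} we realise all the substitutions in such an equation by one automorphism and prove Theorem \ref{thm:rankFour}. Section \ref{sect:fp} refines the construction to prove Theorem \ref{thm:main}. Section \ref{sect:eigen} determines which eigenvalues can occur for finitely presented groups, and section \ref{sect:criterion} contains the proofs of Theorems \ref{thm:criterion} and \ref{thm:decidable}.

\section{Preliminary definitions}\label{sect:prelim}
All rings are commutative. Modules are written additively and the abelian groups acting on them multiplicatively.

\subsection{Modules and semilinear maps}
Let $G$ be a finitely generated group and $M$ an abelian normal subgroup with abelian quotient $Q$. Conjugation $m\mapsto gmg^{-1}$ makes $M$ a finitely generated module over the noetherian ring $\Z[Q]$, and $G$ satisfies the maximal condition on normal subgroups \cite{Hall}.
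\begin{definition}
Let $\sigma$ be an endomorphism of $Q$, extended to $\Z[Q]$. An additive map $\psi\colon M\to M$ is \emph{$\sigma$-semilinear} if $\psi(qm)=\sigma(q)\psi(m)$ for all $q\in Q$ and $m\in M$.
\end{definition}
An endomorphism of $G$ preserving $M$ induces such a pair $(\sigma,\psi)$. Conversely, such a pair defines an endomorphism $\varphi(m,q)=(\psi(m),\sigma(q))$ of $M\rtimes Q$, where $(m,q)(m',q')=(m+qm',qq')$.
\begin{lemma}\label{lem:class}
For this endomorphism of $M\rtimes Q$, we have $(b,1)\sim1$ if and only if $b\in(1-\psi)M$.
\end{lemma}
\begin{proof}
For $w=(m,q)$ we have $w\varphi(w)^{-1}=\bigl(m-q\sigma(q)^{-1}\psi(m),\,q\sigma(q)^{-1}\bigr)$. This equals $(b,1)$ exactly when $\sigma(q)=q$ and $m-\psi(m)=b$.
\end{proof}

We will use two known algorithms. The first is elimination over $\Z$, see \cite{BCM} or \cite{AL}. The second is the uniform version of Noskov's theorem \cite{Noskov,BCR}, applied to the group $W\rtimes\Z^k$.
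\begin{theorem}\label{thm:algorithms}
There are algorithms for the following tasks.
\begin{enumerate}[(a)]
\item Given a homomorphism $C\to R$ of finitely presented rings and finitely many elements of a finitely presented $R$-module, compute generators of the module of their $C$-linear relations.
\item Given a finitely presented $\Z[\Z^k]$-module $W$ and two of its elements, decide whether they lie in the same $\Z^k$-orbit.
\end{enumerate}
\end{theorem}
The word problem in $G$ is decidable. Hence a word representing an element of $M$ can be rewritten in terms of fixed module generators by enumeration.

\subsection{Valuations and finite presentability}
A \emph{valuation} on a ring $A$ is a map $\nu\colon A\to\R\cup\{\infty\}$ with $\nu(0)=\infty$, $\nu(1)=0$, $\nu(ab)=\nu(a)+\nu(b)$ and $\nu(a+b)\geq\min\{\nu(a),\nu(b)\}$. Equivalently, it is a real valuation of the fraction field of $A/P$ for some prime ideal $P$.
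\begin{definition}\label{def:Delta}
Let $M\neq0$ be a finitely generated $\Z[Q]$-module. We write $I$ for the radical of $\Ann M$, put $A=\Z[Q]/I$, and let $\Gamma$ be the image of $Q$ in the unit group of $A$. The set of restrictions to $\Gamma$ of valuations on $A$ is denoted by $\Delta\subseteq\Hom(\Gamma,\R)$.
\end{definition}
Part (a) below is due to Bieri and Groves \cite{BG}. Part (b) is the criterion of Bieri and Strebel \cite{BS80}, combined with the description of their invariant by valuations \cite{BS81,BG}.
\begin{theorem}\label{thm:BGS}
Let $M\neq0$ be an abelian normal subgroup of a finitely generated group $G$, with abelian quotient $Q$.
\begin{enumerate}[(a)]
\item The set $\Delta$ is a finite union of closed rational polyhedral cones.
\item The group $G$ is finitely presented if and only if $\Delta\cap(-\Delta)=\{0\}$.
\end{enumerate}
\end{theorem}

\subsection{Piecewise affine maps and Mahler equations}
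\begin{definition}
A \emph{piecewise affine map} is a partial map $\kappa\colon\Z\to\Z$ defined on a disjoint union of residue classes $a_l\Z+r_l$, $1\leq l\leq L$, by formulas
\begin{equation*}
\kappa(a_lt+r_l)=b_lt+s_l\qquad(t\in\Z),
\end{equation*}
where $a_l,b_l,r_l,s_l$ are integers and $a_l,b_l\geq1$. The \emph{basin} of an integer $e$ is the set of all $n$ such that $\kappa^j(n)=e$ for some $j\geq0$.
\end{definition}
The next lemma is essentially in \cite{Minsky,Conway}.
\begin{lemma}\label{lem:machine}
There are a piecewise affine map $\kappa$ and an integer $e$ outside its domain such that the basin of $e$ is not recursive.
\end{lemma}
\begin{proof}
Fix a recursively enumerable set $K\subseteq\N$ that is not recursive. By \cite{Minsky} there is a register machine which, started with $n$ in the first register and $0$ in the others, halts with all registers empty if $n\in K$ and runs forever otherwise. Number its states $0,\dots,S-1$, with halting state $0$ and initial state $1$. Attach distinct primes $p_1=2,p_2,\dots$ to the registers, and code the configuration with state $i$ and register contents $n_1,n_2,\dots$ by $Sp_1^{n_1}p_2^{n_2}\cdots+i$.

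If state $i$ increments the register attached to $p$ and passes to state $j$, put $\kappa(St+i)=Spt+j$. If it decrements that register and passes to $j$, or passes to $j'$ when the register is empty, put
\begin{equation*}
\kappa(Spt+i)=St+j,\qquad\kappa(Spt+Sc+i)=Spt+Sc+j'\quad(0<c<p).
\end{equation*}
Then $e=S$ is outside the domain of $\kappa$, and $2^nS+1$ lies in its basin exactly when $n\in K$.
\end{proof}

\begin{lemma}\label{lem:mahler}
Let $\Lambda$ be a nonzero ring and $\kappa$ a piecewise affine map. Suppose that $e$ is outside the domain of $\kappa$ or is periodic under $\kappa$. Then $n$ is in the basin of $e$ if and only if the equation
\begin{equation}\label{eq:mahler}
\sum_{l=1}^L\bigl(x^{r_l}f_l(x^{a_l})-x^{s_l}f_l(x^{b_l})\bigr)=x^n-x^e
\end{equation}
has a solution in Laurent polynomials $f_l$ over $\Lambda$.
\end{lemma}
\begin{proof}
The possible left hand sides are the $\Lambda$-linear combinations of the binomials $x^j-x^{\kappa(j)}$. If $n$ is in the basin, summing these binomials along its orbit gives $x^n-x^e$.

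For the converse, consider the linear form that adds up the coefficients of all $x^j$ with $j$ in the basin. By the assumption on $e$, an integer $j$ in the domain of $\kappa$ is in the basin exactly when $\kappa(j)$ is. So the form vanishes on the left hand side of \eqref{eq:mahler}. It takes the value $1$ on $x^e$, and hence also on $x^n$.
\end{proof}

\section{Finitely generated examples}\label{sect:fg}
Equation \eqref{eq:mahler} involves many substitutions, while Lemma \ref{lem:class} allows only one semilinear map. We get around this by making $f(x^ay)$ the general fixed element of an automorphism. Setting $y=1$ and $x=1$ then gives access to $f(x^a)$ and $f(y)$.

\subsection{Substitution systems}
Let $\Lambda$ be $\Z$ or $\Z/k\Z$ with $k\geq2$. Let $Q$ be a free abelian group of finite rank with an automorphism $\sigma$, and fix $x,y\in Q$.
\begin{definition}\label{def:system}
A \emph{substitution system} for $\sigma$ consists of rings $X$, $Y$ and $P_a$ $(a\geq1)$, each a quotient of $\Lambda[Q]$ by an ideal $J$ with $\sigma(J)=J$, such that:
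\begin{enumerate}[(a)]
\item $\sigma$ acts trivially on $X$ and $Y$, and the quotient maps onto $X$ and $Y$ factor through every $P_a$,
\item the Laurent polynomial rings $\Lambda[x^{\pm1}]$ and $\Lambda[y^{\pm1}]$ embed in $X$ and $Y$ respectively,
\item the image in $X\times Y$ of the set of $\sigma$-fixed elements of $P_a$ is the set of pairs $(f(x^a),f(y))$, where $f$ is a Laurent polynomial over $\Lambda$.
\end{enumerate}
We denote the images of $p\in P_a$ in $X$ and $Y$ by $p|_X$ and $p|_Y$.
\end{definition}

\begin{proposition}\label{prop:system}
Given a substitution system for $\sigma$, there are a finite direct sum $M$ of copies of $X$, $Y$ and the $P_a$ and a bijective $\sigma$-semilinear map $\psi\colon M\to M$ such that membership in $(1-\psi)M$ is undecidable.
\end{proposition}
\begin{proof}
Take $\kappa$ and $e$ from Lemma \ref{lem:machine} and put
\begin{equation*}
M=X\oplus\bigoplus_{l=1}^L\left(P_{a_l}\oplus P_{b_l}\oplus Y\right).
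\end{equation*}
For $m=\bigl(\xi,(p_l,p_l',\eta_l)_l\bigr)$ define
\begin{equation*}
\psi(m)=\Bigl(\xi+\sum_l\bigl(x^{r_l}p_l|_X-x^{s_l}p_l'|_X\bigr),\ \bigl(\sigma(p_l),\,\sigma(p_l'),\,\eta_l+p_l|_Y-p_l'|_Y\bigr)_l\Bigr).
\end{equation*}
This map is $\sigma$-semilinear, because $q$ and $\sigma(q)$ have the same image in $X$ and in $Y$. It is bijective, because it is triangular with bijections on the diagonal.

Let $\beta_n\in M$ have $X$-component $x^n-x^e$ and all other components zero, and consider the equation $\psi(m)-m=\beta_n$. Its components in the rings $P_a$ say that $p_l$ and $p_l'$ are fixed by $\sigma$. By (c), their images in $X\times Y$ are then $(f_l(x^{a_l}),f_l(y))$ and $(\tilde f_l(x^{b_l}),\tilde f_l(y))$, and all Laurent polynomials $f_l,\tilde f_l$ occur in this way. By (b), the $Y$-components say that $f_l=\tilde f_l$, and the $X$-component then becomes \eqref{eq:mahler}. So Lemma \ref{lem:mahler} shows that $\beta_n\in(1-\psi)M$ if and only if $n$ is in the basin of $e$.
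\end{proof}
The module $M$ is a finite sum of cyclic $\Z[Q]$-modules, so $M\rtimes Q$ is finitely generated. By Lemma \ref{lem:class}, the twisted conjugacy class of $1$ under the automorphism given by $(\sigma,\psi)$ has undecidable membership problem.

\subsection{A system of rank four}
Let $Q=\Z^4$ have basis $x,y,u,v$ and put
\begin{equation*}
\sigma(x)=xu,\qquad\sigma(y)=yv,\qquad\sigma(u)=u,\qquad\sigma(v)=v.
\end{equation*}
Let $P_a=\Lambda[x^{\pm1},y^{\pm1},u^{\pm1}]$ be the quotient of $\Lambda[Q]$ given by $v=u^{-a}$. Let $X=\Lambda[x^{\pm1}]$ and $Y=\Lambda[y^{\pm1}]$ be obtained by setting the other three variables equal to $1$.
\begin{lemma}\label{lem:rankFour}
For every $d\geq1$ these rings form a substitution system for $\sigma^d$.
\end{lemma}
\begin{proof}
Only (c) needs an argument. In $P_a$ the map $\sigma^d$ multiplies $x^iy^j$ by $u^{d(i-aj)}$. For $n\neq0$ the element $u^n-1$ is not a zero divisor in $\Lambda[u^{\pm1}]$. Hence the fixed elements are exactly the Laurent polynomials $F(u,x^ay)$. The image of such an element in $X\times Y$ is $(F(1,x^a),F(1,y))$.
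\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:rankFour}]
Apply Proposition \ref{prop:system} and Lemma \ref{lem:class} to this system with $d=1$. The rings $X$, $Y$ and $P_a$ are free $\Lambda$-modules, and hence so is $M$.
\end{proof}
The eigenvalue $1$ can be replaced by any root of unity. We write $\Phi_d$ for the $d$-th cyclotomic polynomial.
\begin{proposition}\label{prop:cyclotomic}
For every $d\geq1$ there is an automorphism of type $\Phi_d^2$ of a finitely generated metabelian group with undecidable twisted conjugacy problem.
\end{proposition}
\begin{proof}
Let $(M,\psi)$ come from Proposition \ref{prop:system} and the system for $\sigma^d$, so that $\psi$ is $\sigma^d$-semilinear. Let $\zeta$ be a primitive $d$-th root of unity and put $\widetilde Q=Q\otimes\Z[\zeta]$ and $\tilde\sigma=\sigma\otimes\zeta$. The difference of $\tilde\sigma$ and $1\otimes\zeta$ has square zero and commutes with $1\otimes\zeta$, so $\Phi_d(\tilde\sigma)^2=0$. An additive surjection $\Z[\zeta]\to\Z$ gives a surjection $\rho\colon\widetilde Q\to Q$ with $\rho\tilde\sigma^d=\sigma^d\rho$.

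Let $\widetilde M=M_0\oplus\dots\oplus M_{d-1}$, where $M_i$ is a copy of $M$ on which $q\in\widetilde Q$ acts as $\rho(\tilde\sigma^{-i}(q))$. This is a finitely generated $\Z[\widetilde Q]$-module, and
\begin{equation*}
\tilde\psi(m_0,\dots,m_{d-1})=(\psi(m_{d-1}),m_0,\dots,m_{d-2})
\end{equation*}
is bijective and $\tilde\sigma$-semilinear. The equation $(1-\tilde\psi)(m_0,\dots,m_{d-1})=(b,0,\dots,0)$ says that all $m_i$ are equal and $(1-\psi)m_0=b$. Now apply Lemma \ref{lem:class} to $\widetilde M\rtimes\widetilde Q$.
\end{proof}

\section{A finitely presented example}\label{sect:fp}
To satisfy Theorem \ref{thm:BGS}(b) we change the rank four system in two ways. We make $u-1$ and $v-1$ nilpotent, and we invert $1+x$ and $1+y$. Put
\begin{equation*}
D=\Z\bigl[x^{\pm1},y^{\pm1},(1+x)^{-1},(1+y)^{-1}\bigr],\qquad\theta_a=x\frac{\partial}{\partial x}-ay\frac{\partial}{\partial y}\quad(a\geq1).
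\end{equation*}
The new denominators do not create new invariants.
\begin{lemma}\label{lem:poles}
The kernel of the derivation $\theta_a$ on $D$ is $\Z[(x^ay)^{\pm1}]$.
\end{lemma}
\begin{proof}
The elements $1+x$ and $1+y$ are prime in $\Z[x^{\pm1},y^{\pm1}]$, with residue rings of characteristic zero. Let $z$ be one of them. Then $\theta_a(z)$ equals $x$ or $-ay$, so it is not divisible by $z$. Suppose that $F\in D$ has a pole of order $n\geq1$ along $z$, and write $F=F_0z^{-n}$ with $F_0$ of $z$-adic valuation zero. Then
\begin{equation*}
\theta_a(F)=-nF_0\theta_a(z)z^{-n-1}+\theta_a(F_0)z^{-n}
\end{equation*}
has a pole of order $n+1$. So every element of the kernel lies in $\Z[x^{\pm1},y^{\pm1}]$. There the claim follows from $\theta_a(x^iy^j)=(i-aj)x^iy^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Lambda=\Z$. Let $Q=\Z^8$ have basis $x,y,x',y',u,v,u',v'$. Let $\sigma$ multiply the first four basis elements by $u,v,u',v'$ respectively and fix the last four.

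Let $P_a=D[\varepsilon]/(\varepsilon^2)$, with the ring automorphism
\begin{equation}\label{eq:dual}
F+\varepsilon F_1\mapsto F+\varepsilon\bigl(F_1+\theta_a(F)\bigr).
\end{equation}
Map $\Z[Q]$ to $P_a$ by sending $x,y,x',y'$ to $x,y,1+x,1+y$ and
\begin{equation*}
u\mapsto1+\varepsilon,\qquad v\mapsto1-a\varepsilon,\qquad u'\mapsto1+\frac{\varepsilon x}{1+x},\qquad v'\mapsto1-\frac{a\varepsilon y}{1+y}.
\end{equation*}
All eight images are units, and the map is surjective. The automorphism \eqref{eq:dual} fixes the last four images and multiplies a unit $z$ of $D$ by $1+\varepsilon\theta_a(z)/z$. Hence it is induced by $\sigma$.

Let $X=P_a/(\varepsilon,y-1)=\Z[\frac12,x^{\pm1},(1+x)^{-1}]$ and similarly $Y=P_a/(\varepsilon,x-1)$. As quotients of $\Z[Q]$ they do not depend on $a$, and conditions (a) and (b) of Definition \ref{def:system} hold. By Lemma \ref{lem:poles}, the fixed elements of $P_a$ are the elements $f(x^ay)+\varepsilon F_1$ with $f$ a Laurent polynomial over $\Z$. This gives (c).

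Proposition \ref{prop:system} and Lemma \ref{lem:class} now give a group $G=M\rtimes Q$ and an automorphism for which the twisted conjugacy class of $1$ is undecidable. Both $M$ and $Q$ are torsion-free, and hence so is $G$.

It remains to check that $G$ is finitely presented. The module $M$ is annihilated by $x'-1-x$, by $y'-1-y$, and by the squares of $u-1$, $v-1$, $u'-1$ and $v'-1$. In the ring $A$ of Definition \ref{def:Delta} we therefore have
\begin{equation*}
x'=1+x,\qquad y'=1+y,\qquad u=v=u'=v'=1.
\end{equation*}
If $\chi\in\Delta$, the first relation shows that the minimum of $0,\chi(x),\chi(x')$ is attained at least twice. If also $-\chi\in\Delta$, the same holds for the maximum, so $\chi(x)=\chi(x')=0$. Likewise $\chi(y)=\chi(y')=0$. Thus $\chi=0$, and Theorem \ref{thm:BGS}(b) applies.
\end{proof}

\begin{example}
Carry out the same construction with $\kappa(2t)=t$, $\kappa(2t+1)=3t+2$ and the periodic point $e=1$. For the resulting automorphism of a finitely presented metabelian group, the $3x+1$ conjecture is equivalent to the statement that $(\beta_n,1)\sim1$ for all $n\geq1$.
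\end{example}

\section{Eigenvalues of endomorphisms}\label{sect:eigen}
We now turn to the positive results. Let $\varphi$ be an endomorphism of a finitely generated metabelian group $G$.

\subsection{Reduction to injective endomorphisms}
\begin{lemma}\label{lem:injective}
Let $Z=\bigcup_n\ker\varphi^n$. Then $\varphi$ induces an injective endomorphism of $G/Z$. Two elements of $G$ are twisted conjugate if and only if their images in $G/Z$ are.
\end{lemma}
\begin{proof}
The first claim holds because $\varphi^{-1}(Z)=Z$. For the second it is enough to show that elements $g,h$ with the same image are twisted conjugate. Taking $w=g^{-1}$ shows that $g\sim\varphi(g)$. Hence $g\sim\varphi^n(g)=\varphi^n(h)\sim h$ for large $n$.
\end{proof}
All hypotheses on $(G,\varphi)$ in Theorems \ref{thm:criterion} and \ref{thm:decidable} pass to $G/Z$. For finite presentability this follows from the maximal condition on normal subgroups. In abelian groups twisted conjugacy is decided by linear algebra.

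\emph{For the rest of the paper we therefore assume that $\varphi$ is injective and that $M=G'$ is nontrivial.} We write $\psi=\varphi|_M$, and $Q$ now denotes the quotient of $G$ by the centraliser of $M$. Thus $Q$ acts faithfully on $M$. The objects $A$, $\Gamma$ and $\Delta$ of Definition \ref{def:Delta} are the same whether they are formed from $Q$ or from $G/M$.
\begin{lemma}\label{lem:induced}
The map $\varphi$ induces injective endomorphisms of $Q$, $A$ and $\Gamma$, all denoted by $\sigma$. The ring $A$ is a finitely generated module over $\sigma(A)$.
\end{lemma}
\begin{proof}
Let $K$ be the centraliser of $M$. If $\varphi(g)\in K$, then $\varphi([g,m])=1$ for all $m\in M$, so $g\in K$. Thus $\varphi^{-1}(K)\subseteq K$. The group $Q_1=G/\varphi^{-1}(K)$ embeds in $Q$ via $\varphi$, and it also projects onto $Q$. So the two abelian groups have equal ranks, and the projection has finite kernel. It then maps the torsion subgroup of $Q_1$ onto that of $Q$, which is at least as large. Hence the kernel is trivial and $\varphi^{-1}(K)=K$. This proves the claim for $Q$.

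Let $P=\Ann(m)$ be an associated prime of $M$ in $\Z[Q]$. Since $\psi$ is injective and semilinear, $P=\sigma^{-1}(\Ann\psi(m))$. Taking radicals, we see that $P$ is the intersection of the ideals $\sigma^{-1}(P')$, where $P'$ runs over the minimal primes of $\Ann\psi(m)$. So $P$ is one of these ideals, and each $P'$ is an associated prime of $M$. The finite set of associated primes is therefore contained in its own image under $\sigma^{-1}$, and so it is permuted by $\sigma^{-1}$. Its intersection is $I$, whence $\sigma^{-1}(I)=I$. This proves the claim for $A$ and $\Gamma$. The last statement holds because $\sigma(Q)$ has finite index in $Q$.
\end{proof}

\subsection{Finitely presented groups}
We need an elementary fact on polyhedral sets. Its proof uses local cones, as in \cite{BG}.
\begin{lemma}\label{lem:rays}
Let $\Delta\subseteq\R^n$ be a nonempty finite union of closed rational polyhedral cones with $\Delta\cap(-\Delta)=\{0\}$. Let $T$ be a nonsingular integer matrix with $T\Delta=\Delta$. Then some positive power of $T$ is diagonalisable on the span of $\Delta$, with positive integer eigenvalues.
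\end{lemma}
\begin{proof}
For $\chi\in\Delta$ let $\Delta_\chi$ be the set of $w$ such that $\chi+tw\in\Delta$ for all small $t>0$. Let $L(\chi)$ be the largest subspace with $\Delta_\chi+L(\chi)=\Delta_\chi$. Near $\chi$ the set $\Delta$ coincides with $\chi+\Delta_\chi$. For $\chi'$ sufficiently close to $\chi$ we therefore have:
\begin{enumerate}[(1)]
\item if $\chi'\in\Delta$, then $L(\chi')\supseteq L(\chi)$,
\item if $\chi'-\chi\in L(\chi)$, then $\chi'\in\Delta$ and $\Delta_{\chi'}=\Delta_\chi$.
\end{enumerate}
The signs of the rational linear forms defining the cones cut $\R^n$ into finitely many cells, and $L(\chi)$ contains the span of the cell of $\chi$. In particular $\chi\in L(\chi)$. Also $L(0)\subseteq\Delta$, so $L(0)=0$. It follows that the points with $\dim L(\chi)=1$ form finitely many rational rays. These are permuted by $T$, so a power of $T$ multiplies each of them by a positive rational number. This number is an eigenvalue of an integer matrix, hence an integer.

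Let $W$ be the span of these rays. It remains to show that $L(\chi)\subseteq W$ for all $\chi\in\Delta$. We use induction on the dimension of $L=L(\chi)$ and may assume that it is at least $2$. The set
\begin{equation*}
\Omega=\{\chi'\in L\cap\Delta\colon\Delta_{\chi'}=\Delta_\chi\}
\end{equation*}
contains $\chi$, and it is open in $L$ by (2). Let $\omega$ be a boundary point of $\Omega$ in $L$. Then $\omega\in\Delta$, and $L(\omega)\subseteq L$ by (1). Equality would give $\omega\in\Omega$ by (2), which is impossible. By induction $\omega\in L(\omega)\subseteq W$.

If $L\not\subseteq W$, the boundary of $\Omega$ thus lies in a hyperplane $H$ of $L$. Then $\Omega$ contains one of the two open half-spaces bounded by $H$, and $\Delta$ contains the nonzero subspace $H$. This contradicts $\Delta\cap(-\Delta)=\{0\}$.
\end{proof}

\begin{proposition}\label{prop:eigen}
Suppose that $G$ is finitely presented.
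\begin{enumerate}[(a)]
\item Every eigenvalue of $\sigma$ on $\Gamma\otimes\CC$ is a root of unity or has modulus greater than $1$.
\item If $M$ is a torsion group, then $\sigma$ is diagonalisable on $Q\otimes\CC$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\nu$ is a valuation on $A$, so is $\nu\circ\sigma$. Conversely, every valuation on $\sigma(A)\cong A$ extends to $A$. Indeed, $A$ is finite over $\sigma(A)$, so primes lift, and real valuations extend to finite field extensions. Hence $\chi\mapsto\chi\circ\sigma$ maps $\Delta$ onto itself.

Let $U\subseteq\Gamma$ be the intersection of the kernels of all $\chi\in\Delta$. Then $\sigma(U)\subseteq U$. Since $\Delta$ is rational, it spans $\Hom(\Gamma/U,\R)$. By Theorem \ref{thm:BGS} and Lemma \ref{lem:rays}, a power of $\sigma$ is diagonalisable on $(\Gamma/U)\otimes\R$ with positive integer eigenvalues.

The reduced ring $A$ embeds in the finite product of the fraction fields $K_P$ of $A/P$, where $P$ runs over its minimal primes. Let $q\in U$. In each $K_P$ the element $q$ is algebraic over the prime field. Otherwise we could include it in a transcendence basis and extend the $q$-adic valuation to $K_P$, obtaining $\chi\in\Delta$ with $\chi(q)>0$. So in each $K_P$ it is a root of a primitive polynomial over $\Z$. The product of these polynomials is primitive, hence nonzero over every $K_P$. It has finitely many roots in $A$, and $\sigma$ permutes them. Thus every $q\in U$ is periodic under $\sigma$, and all eigenvalues on $U\otimes\CC$ are roots of unity. This proves (a).

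Now let $M$ be torsion. Being a finitely generated module, it has a finite exponent $k$. All the fields $K_P$ have positive characteristic, so the elements of $U$ have finite order. Next let $q$ lie in the kernel of $Q\to\Gamma$, so that $(q-1)^jM=0$ for some $j$. For $n=k\cdot j!$, the binomial coefficients $\binom ni$ with $0<i<j$ are divisible by $k$. Hence $q^n$ acts trivially on $M$, and $q^n=1$ in $Q$. We conclude that $Q\otimes\CC=(\Gamma/U)\otimes\CC$. On this space $\sigma$ is invertible and has a diagonalisable power, so it is diagonalisable.
\end{proof}

\section{The criterion for decidability}\label{sect:criterion}
We keep the conventions of section \ref{sect:eigen}. All our decidability statements follow from one proposition.
\begin{proposition}\label{prop:criterion}
The twisted conjugacy problem for $(G,\varphi)$ is decidable provided that:
\begin{enumerate}[(i)]
\item on $Q\otimes\CC$, the map $\sigma$ has no Jordan block of size greater than $1$ at a root of unity,
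\item on $\Gamma\otimes\CC$, every eigenvalue of $\sigma$ is a root of unity or has modulus greater than $1$.
\end{enumerate}
\end{proposition}

\subsection{Bounding the solutions}
Let $F\subseteq Q$ be the subgroup of elements periodic under $\sigma$. On $F$ the map $\sigma$ is an automorphism of finite order. Let $C$ be the ring of $\sigma$-fixed elements of $\Z[F]$. By Noether's finiteness theorem, $C$ is a finitely generated ring and $\Z[F]$ is a finitely generated $C$-module. Every $\sigma$-semilinear map is $C$-linear. We write $CB$ for the $C$-span of a set $B$.
\begin{definition}
A finitely generated $\Z[Q]$-module $V$ with a $\sigma$-semilinear map $\psi$ is \emph{bounded} if there is an algorithm which, given $u\in Q$ and a finite set $B\subseteq V$, returns a finite set $E\subseteq V$ such that for all $m\in V$
\begin{equation*}
(1-u\psi)m\in CB\quad\Longrightarrow\quad m\in CE.
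\end{equation*}
\end{definition}

\begin{lemma}\label{lem:extension}
Let $V'\subseteq V$ be a submodule with $\psi(V')\subseteq V'$. If $V'$ and $V/V'$ are bounded, then so is $V$.
\end{lemma}
\begin{proof}
Let $(1-u\psi)m\in CB$. The algorithm for $V/V'$ gives a finite set $E_1\subseteq V$, independent of $m$, such that $m=m_1+m'$ with $m_1\in CE_1$ and $m'\in V'$. Then $(1-u\psi)m'$ lies in $V'\cap CB_1$, where $B_1=B\cup(1-u\psi)E_1$. Applying Theorem \ref{thm:algorithms}(a) to the images of $B_1$ in $V/V'$, we compute generators of this $C$-module. The algorithm for $V'$ then gives $E_2$ with $m'\in CE_2$, and we return $E_1\cup E_2$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Under the assumptions of Proposition \ref{prop:criterion}, the module $M$ is bounded.
\end{lemma}
\begin{proof}
Since $\sigma(I)\subseteq I$, the submodules $I^jM$ are stable under $\psi$, and they vanish for large $j$. By Lemma \ref{lem:extension} it is enough to show that every finitely generated $A$-module $V$ with a $\sigma$-semilinear map $\psi$ is bounded. The kernels of the powers of $\psi$ are submodules, so they stabilise. On the stable kernel $\ker\psi^n$, the equation $(1-u\psi)m=b$ gives $m=\sum_{i<n}(u\psi)^ib$, so this kernel is bounded. Using Lemma \ref{lem:extension} again, we may assume that $\psi$ is injective on $V$.

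We first define degrees. Let $\Gamma_0$ consist of the elements of $\Gamma$ having a positive power in the image of $F$, and identify $\Gamma/\Gamma_0$ with $\Z^d$. By (i), no eigenvalue of $\sigma$ on $(Q/F)\otimes\CC$ is a root of unity. The group $\Gamma/\Gamma_0$ is a quotient of both $Q/F$ and $\Gamma$, so by (ii) all eigenvalues of $\sigma$ on it have modulus greater than $1$. Write $|q|$ for the $\ell^1$-norm of the image of $q$ in $\Z^d$. We can then fix $N$ such that $\tau=\sigma^N$ satisfies $|\tau(q)|\geq2|q|$ for all $q\in\Gamma$.

Let $R_j\subseteq\Z[\Gamma]$ be the span of the elements $q$ with $|q|\leq j$. Each $R_j$ is a finitely generated $C$-module, and generators can be listed from $j$. The graded ring $\bigoplus_jR_j$ is noetherian, since it is generated over $\Z[\Gamma_0]$ by finitely many elements of degree one. Fix generators $e_i$ of $V$, put $V_j=\sum_iR_je_i$, and let $\deg m$ be the least $j\geq0$ with $m\in V_j$. We claim that there is a constant $c\geq0$ such that
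\begin{equation}\label{eq:contraction}
\deg m\leq\tfrac12\deg\psi^N(m)+c\qquad\text{for all }m\in V.
\end{equation}

Let $V^\tau$ be the group $V$ with the $\Z[\Gamma]$-module structure $a*m=\tau(a)m$. Choose representatives $t_k$ for the finitely many cosets of $\tau(\Gamma)$ in $\Gamma$, and let $c_1=\max_k|t_k|$. Every $q\in\Gamma$ can be written as $\tau(q')t_k$, and then $|q'|\leq\frac12(|q|+c_1)$. This is the decomposition that defines the Cartier operators. It shows that the elements $t_ke_i$ generate $V^\tau$. Define $V^\tau_j$ and $\deg_\tau$ using these generators. Then
\begin{equation}\label{eq:cartier}
\deg_\tau m\leq\tfrac12(\deg m+c_1).
\end{equation}
The map $\psi^N\colon V\to V^\tau$ is $\Z[\Gamma]$-linear, so we can argue as in the Artin--Rees lemma. The graded submodule $\bigoplus_j\bigl(\psi^N(V)\cap V_j^\tau\bigr)$ of $\bigoplus_jV_j^\tau$ has finitely many homogeneous generators, say $\psi^N(m_1),\dots,\psi^N(m_s)$. With $c_2=\max_i\deg m_i$ we obtain
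\begin{equation*}
\psi^N(V)\cap V^\tau_j\subseteq\psi^N(V_{j+c_2}).
\end{equation*}
As $\psi^N$ is injective, $\deg m\leq\deg_\tau\psi^N(m)+c_2$. Together with \eqref{eq:cartier} this proves \eqref{eq:contraction}.

Finally, let $(1-u\psi)m\in CB$. We have $(u\psi)^N=u_N\psi^N$, where $u_N=u\sigma(u)\cdots\sigma^{N-1}(u)$. Hence $m-u_N\psi^N(m)$ lies in the $C$-span of $\bigcup_{i<N}(u\psi)^iB$. Compute $j$ such that this finite set lies in $V_j$. Then $\deg\psi^N(m)\leq|u_N|+\deg m+j$, and \eqref{eq:contraction} gives
\begin{equation*}
\deg m\leq|u_N|+j+2c.
\end{equation*}
We return generators of the $C$-module of all elements satisfying this bound.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $g,h\in G$ be given. We first decide whether they are twisted conjugate in the abelian group $G/M$. If they are not, we stop. If they are, we replace $g$ by a twisted conjugate for which $b=hg^{-1}$ lies in $M$.

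Any $w$ with $h=wg\varphi(w)^{-1}$ now lies in the preimage $H$ of the fixed subgroup of $\varphi$ in $G/M$. Define $\delta\colon H\to M$ by $\delta(w)=wg\varphi(w)^{-1}g^{-1}$. We have to decide whether $b\in\delta(H)$. If $u$ is the image of $g$ in $Q$, then
\begin{equation}\label{eq:cocycle}
\delta(ww')=\delta(w)+w\cdot\delta(w'),\qquad\delta(m)=(1-u\psi)m\quad(m\in M).
\end{equation}
The image of $H$ in $Q$ is fixed by $\sigma$, so it lies in $C$.

Let $w_1,\dots,w_k$ generate $H$ modulo $M$, and put $B=\{b,\delta(w_1),\dots,\delta(w_k)\}$. Let $W$ be the image of $CB$ in the $C$-module $M/(1-u\psi)M$. By Lemma \ref{lem:bounded} we can compute a finite set $E$ such that, with $E'=(1-u\psi)E$,
\begin{equation*}
CB\cap(1-u\psi)M=CB\cap CE'.
\end{equation*}
Thus $W\cong(CB+CE')/CE'$, and Theorem \ref{thm:algorithms}(a) gives a presentation of $W$ over $C$. Let $\Z^k$ act on $W$ through $w_1,\dots,w_k$. The same algorithm gives a presentation of the $\Z[\Z^k]$-submodule $W_0$ generated by the image of $B$.

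By \eqref{eq:cocycle}, the reduction of $\delta$ modulo $(1-u\psi)M$ factors through $H/M$. It therefore defines a crossed homomorphism $\bar\delta\colon\Z^k\to W_0$ with known values on the generators. Moreover $b\in\delta(H)$ if and only if the image $\bar b$ of $b$ lies in $\bar\delta(\Z^k)$. Let $z\in\Z^k$ act on $W_0\oplus\Z$ by
\begin{equation*}
z\cdot(\omega,n)=(z\omega+n\bar\delta(z),n).
\end{equation*}
We have a finite presentation of this module, and $\bar b\in\bar\delta(\Z^k)$ exactly when $(\bar b,1)$ is in the orbit of $(0,1)$. This is decided by Theorem \ref{thm:algorithms}(b).
\end{proof}

Suppose that $\varphi$ has type $\mu$ with respect to a subgroup $N$. Then $N$ centralises $M$, so $Q$ and $\Gamma$ are quotients of $G/N$, and $\mu(\sigma)$ is zero on $Q\otimes\CC$ and $\Gamma\otimes\CC$. In particular, condition (i) of Proposition \ref{prop:criterion} holds whenever no root of unity is a multiple root of $\mu$.

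\begin{proof}[Proof of Theorem \ref{thm:criterion}]
\leavevmode
\begin{description}
\item[(i) $\Rightarrow$ (ii)] If (ii) fails, then $\Phi_d^2$ divides $\mu$ for some $d$. The automorphism from Proposition \ref{prop:cyclotomic} then has type $\mu$, so (i) fails.
\item[(ii) $\Rightarrow$ (i)] It remains to check condition (ii) of Proposition \ref{prop:criterion}. An eigenvalue $\lambda$ of $\sigma$ on $\Gamma\otimes\CC$ is a root of $\mu$, and it is nonzero because $\sigma$ is injective. So $\lambda$ and all its algebraic conjugates have modulus at least $1$. If $|\lambda|=1$, then $\lambda^{-1}=\bar\lambda$ is one of the conjugates, and the set of conjugates is closed under inversion. They then all have modulus $1$, and $\lambda$ is a root of unity by Kronecker's theorem.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decidable}]
We check the two conditions of Proposition \ref{prop:criterion}. In case (a), the first follows from the assumption on $\mu$ and the second from Proposition \ref{prop:eigen}(a). In case (b), both follow from Proposition \ref{prop:eigen}. In case (c), an abelian normal subgroup with cyclic quotient contains $M$ and hence centralises it. So $Q$ is cyclic. Then $Q\otimes\CC$ has dimension at most one, and $\sigma$ acts on it as multiplication by a nonzero integer, which gives both conditions.
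\end{proof}

\end{document}
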